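\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\Mx}{\mathbf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\dz}{\delta_{\{t=0\}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Necessary and sufficient conditions for existence of solutions of porous medium and $p$-Laplace evolution equations with absorption and measure data}
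\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded domain, $m>0$, $p>1$ and $q>\max\{1,m(p-1)\}$. We determine the bounded Radon measures $\mu$ and $\sigma$, of any sign, for which the problem
\[
\left\{\begin{array}{l}
u_t-\Delta_p(|u|^{m-1}u)+|u|^{q-1}u=\mu\quad\text{in }\Omega\times(0,T),\\
u=0\quad\text{on }\partial\Omega\times(0,T),\\
u(0)=\sigma
\end{array}\right.
\]
has a solution. The condition is that $\mu$ does not charge the null sets of a parabolic capacity with two exponents, and $\sigma$ does not charge those of an explicit Bessel capacity. For the porous medium and fast diffusion equations, this shows that the necessary condition of Bidaut-V\'eron and Nguyen is sufficient. For the $p$-Laplace evolution equation, it characterizes the measures that admit a renormalized solution. The stationary problem is settled as a consequence.
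\end{abstract}

\tableofcontents

\medskip
\noindent{\small\textit{Keywords: Radon measures; parabolic capacities; Bessel capacities; intrinsic cylinders; renormalized solutions.}}

\section{Introduction and main results}

Fix a bounded domain $\Omega\subset\R^N$, $N\ge1$, and $T>0$, and write $\Omega_T=\Omega\times(0,T)$. We ask for which bounded Radon measures $\mu$ on $\Omega_T$ and $\sigma$ on $\Omega$ one can solve
\begin{equation}\label{P}
\left\{\begin{array}{l}
u_t-\Delta_p(|u|^{m-1}u)+|u|^{q-1}u=\mu\quad\text{in }\Omega_T,\\
u=0\quad\text{on }\partial\Omega\times(0,T),\\
u(0)=\sigma.
\end{array}\right.
\end{equation}
This is the porous medium (or fast diffusion) problem with absorption when $p=2$, and the $p$-Laplace evolution problem with absorption when $m=1$. Throughout the paper
\begin{equation}\label{range}
m>0,\qquad p>1,\qquad \kappa=m(p-1),\qquad q>\max\{1,\kappa\},\qquad s=\frac{q}{q-\kappa},
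\end{equation}
and a prime denotes the conjugate exponent. We write $\Mb(D)$ for the bounded Radon measures on an open set $D$, and $\Mb^+(D)$ for the nonnegative ones. A measure $\nu$ is \emph{absolutely continuous} with respect to a capacity if $|\nu|(K)=0$ for every compact set $K$ of zero capacity. By inner regularity, Borel sets would give the same notion.

Two capacities will appear. The first is the Bessel capacity in $\R^N$,
\[
\Cp_{\G_\alpha,r}(E)=\inf\{\|g\|_{L^r(\R^N)}^r:\ g\ge0,\ \G_\alpha*g\ge1\text{ on }E\},
\]
where $\G_\alpha$ is the Bessel kernel. The second is defined on compact sets $K\subset\R^{N+1}$ by
\[
\Cp_{p,1,s,q'}(K)=\inf\{\|\varphi\|_W^s:\ \varphi\in\mathcal S(\R^{N+1}),\ \varphi\ge1\text{ near }K\},
\]
where
\[
\|\varphi\|_W=\|\varphi\|_{L^s(\R^{N+1})}+\|(-\Delta)^{p/2}\varphi\|_{L^s(\R^{N+1})}+\|\varphi_t\|_{L^{q'}(\R^{N+1})}
\]
and $(-\Delta)^{p/2}$ acts on $x$ only. For $p=2$ it is equivalent, by the Calder\'on--Zygmund inequality, to the capacity $\Cp_{2,1,\frac q{q-m},q'}$ used in \cite{BN}. If moreover $m=1$, it is the usual parabolic capacity $\Cp_{2,1,q'}$.

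\medskip
In the semilinear case $m=1$, $p=2$, Brezis and Friedman \cite{BF} showed that a Dirac mass is a possible initial datum exactly when $q<1+2/N$. Baras and Pierre \cite{BP} then gave the complete answer: a solution exists if and only if $\mu$ and $\sigma$ are absolutely continuous with respect to $\Cp_{2,1,q'}$ and $\Cp_{\G_{2/q},q'}$.

For the porous medium equation with $\mu=0$, initial traces were studied by Chasseigne \cite{Ch}, who found a necessary capacitary condition in the supercritical range; see also \cite{CV}. The work closest to ours is that of Bidaut-V\'eron and Nguyen \cite{BN}. They prove that if a very weak solution exists, then $\mu$ and $\sigma\otimes\dz$ are absolutely continuous with respect to $\Cp_{2,1,\frac q{q-m},q'}$. Their main theorem gives existence under stronger assumptions: the conditions of Baras and Pierre if $m>1$, and absolute continuity with respect to $\Cp_{2,1,\frac{2q}{2(q-1)+N(1-m)}}$ if $\frac{N-2}N<m\le1$. For $m\neq1$ the gap is closed there only in the subcritical range and for measures with a good behaviour in time.

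For the $p$-Laplace evolution equation, existence is known for diffuse measures \cite{PPP}. It is also known in the subcritical range $q<p-1+p/N$, and for $|\mu|\le\omega\otimes F$ with $F\in L^1(0,T)$ and $\omega$ absolutely continuous with respect to $\Cp_{\G_p,\frac q{q+1-p}}$, see \cite{BN2}. For $p>2$, the conditions of Baras and Pierre are sufficient \cite[Theorem 1.5]{BN}. Finding the right capacity, and finding necessary conditions, are left open in \cite[Section 2]{BN2}.

\medskip
In Section \ref{DN} we answer these questions in the whole range \eqref{range}. We call a distribution solution \emph{admissible} if it satisfies the Caccioppoli inequality that one gets formally from the test functions $\beta(|u|^{m-1}u)\eta$, with $\beta$ bounded and nondecreasing (Definition \ref{sol}).

\begin{theorem}\label{main}
Assume \eqref{range}, and let $\mu\in\Mb(\Omega_T)$, $\sigma\in\Mb(\Omega)$. The following are equivalent.
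\begin{description}
\item[i.] Problem \eqref{P} has an admissible solution.
\item[ii.] $\mu$ and $\sigma\otimes\dz$ are absolutely continuous with respect to $\Cp_{p,1,s,q'}$.
\item[iii.] $\mu$ is absolutely continuous with respect to $\Cp_{p,1,s,q'}$, and $\sigma$ with respect to $\Cp_{\G_{\frac p{q+1-\kappa}},\frac{q+1-\kappa}{q-\kappa}}$.
\end{description}
\end{theorem}

In Sections \ref{PM} and \ref{PL} we show that, for the two model equations, the same condition is \emph{necessary and sufficient} for the very weak and the renormalized solutions considered in \cite{BN}.

\begin{theorem}\label{pme}
Let $p=2$, $m>0$, $q>\max\{1,m\}$, $\mu\in\Mb(\Omega_T)$ and $\sigma\in\Mb(\Omega)$. Problem \eqref{P} has a very weak solution if and only if $\mu$ is absolutely continuous with respect to $\Cp_{2,1,\frac q{q-m},q'}$ and $\sigma$ is absolutely continuous with respect to $\Cp_{\G_{\frac2{q+1-m}},\frac{q+1-m}{q-m}}$.
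\end{theorem}

\begin{theorem}\label{plap}
Let $N\ge2$, $m=1$, $p>\frac{2N+1}{N+1}$, $q>\max\{1,p-1\}$, $\mu\in\Mb(\Omega_T)$ and $\sigma\in L^1(\Omega)$. Problem \eqref{P} has a renormalized solution if and only if $\mu$ is absolutely continuous with respect to $\Cp_{p,1,\frac q{q+1-p},q'}$.
\end{theorem}

\begin{remark}
The condition on $\sigma$ has critical dimension $d_*=N-\frac p{q-\kappa}$. It holds if $|\sigma|(B_r(x))\le Cr^d$ for some $d>d_*$, and fails if $\sigma$ charges a set of Hausdorff dimension less than $d_*$, see \cite[Section 5.1]{AH}. For the sufficient conditions of \cite{BN}, where $N\geq2$, the critical dimension is $N-\frac2{q-1}$ in the degenerate cases and $N-\frac{2(2-N(1-m))}{2(q-1)+N(1-m)}$ for fast diffusion. Both are larger than $d_*$. So for every supercritical exponent $q\ge\kappa+p/N$, Hausdorff measures on Cantor sets of intermediate dimension are covered here and not there. The range $0<m\le\frac{N-2}N$ is not treated in \cite{BN}.
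\end{remark}

The stationary case is of independent interest. The sufficiency below is due to Bidaut-V\'eron, Nguyen and V\'eron \cite{BNV}. Necessity was known with an arbitrarily small loss in the exponent \cite{Bi}.

\begin{corollary}\label{ell}
Let $1<p<N$, $\tilde q>p-1$ and $\omega\in\Mb(\Omega)$. The problem
\[
-\Delta_pv+|v|^{\tilde q-1}v=\omega\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\]
has a renormalized solution if and only if $\omega$ is absolutely continuous with respect to $\Cp_{\G_p,\frac{\tilde q}{\tilde q+1-p}}$.
\end{corollary}

We do not use the pointwise estimates of \cite{BN}, and we do not discuss uniqueness. Both halves of Theorem \ref{main} rest on a potential $\Phi[f]$, introduced in Section \ref{CP}. It adds up the distances to the sets $\{f\le\lambda\}$, each measured in the geometry that the equation has at height $\lambda$. Three facts are proved about it. It detects the null sets of the capacity (Lemmas \ref{smooth} and \ref{null}). It provides test functions for which the diffusion term is small (Lemma \ref{flux}). It controls the level sets of solutions (Proposition \ref{tail}).

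Several tools are borrowed. Intrinsic cylinders are due to DiBenedetto \cite{DB}. Coverings of level sets by such cylinders are used in \cite{KL,AM}, and for measure data in \cite{BPS}. Our test functions $\beta$ come from Boccardo and Gallou\"et \cite{BG}, and Lemma \ref{DG} is one step of the iteration of Kilpel\"ainen and Mal\'y \cite{KM}; see \cite{LSS} for its parabolic form. The general scheme of the proof of necessity is that of \cite{BP}.

\section{Capacities and potentials}\label{CP}

Unless otherwise stated, $C$ depends only on $N,m,p,q$, and integrals and norms are taken over $\R^{N+1}$. A compact set $K$ is called \emph{null} if $\Cp_{p,1,s,q'}(K)=0$. We denote by $\Mx g(z)$ the supremum of the averages of $|g|$ over all open cylinders $B\times I$ containing $z$, where $B\subset\R^N$ is a ball and $I$ an interval. The function $\Mx g$ is lower semicontinuous. The operator $\Mx$ is bounded on $L^r$ for $r>1$, being dominated by the composition of the maximal operators in $x$ and in $t$.

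For $\lambda>0$ consider the metric
\[
\dist_\lambda((x,t),(x',t'))=\max\{|x-x'|,(\lambda^{\kappa-1}|t-t'|)^{1/p}\}.
\]
Its balls are the cylinders
\[
Q_r^\lambda(x,t)=B_r(x)\times(t-\lambda^{1-\kappa}r^p,t+\lambda^{1-\kappa}r^p),\qquad|Q_r^\lambda|=c_N\lambda^{1-\kappa}r^{N+p}.
\]
Let $\D=\{1,2,4,\dots\}$. Let $\mathcal F$ be the set of bounded, lower semicontinuous functions $f\ge0$ in $L^q(\R^{N+1})$ such that $\{f>1\}$ is bounded. For $f\in\mathcal F$ and $\lambda,a\in\D$ we put
\[
O_\lambda=\{f>\lambda\},\qquad d_\lambda(z)=\dist_\lambda(z,\R^{N+1}\setminus O_\lambda),\qquad\varphi_\lambda=\lambda^{q-\kappa}d_\lambda^p,
\]
and we define the potential
\[
\Phi_a[f]=\sum_{\lambda\in\D,\ \lambda\ge a}\varphi_\lambda .
\]
Only finitely many terms are nonzero. Summing a geometric series gives
\begin{equation}\label{geo}
\sum_{\lambda\in\D}\lambda^b\chi_{O_\lambda}\le C_bf^b\qquad(b>0).
\end{equation}
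The function $d_\lambda$ is $1$-Lipschitz in $x$. Its power $d_\lambda^p$ is an infimum of functions that are $\lambda^{\kappa-1}$-Lipschitz in $t$. Hence $\varphi_\lambda$ is Lipschitz with compact support, and a.e.
\begin{equation}\label{der}
|\partial_t\varphi_\lambda|\le\lambda^{q-1}\chi_{O_\lambda},\qquad|\nabla\varphi_\lambda|\le p\,\lambda^{(q-\kappa)/p}\varphi_\lambda^{1/p'}.
\end{equation}
Since $Q^\lambda_{d_\lambda(z)}(z)\subset O_\lambda$ and $\lambda\ge1$, we have $d_\lambda^{N+p}\le C\lambda^{\kappa-1-q}\|f\|_q^q\le C\|f\|_q^q$. Therefore
\begin{equation}\label{size}
\Phi_a[f]\le C\|f\|_q^{\frac{pq}{N+p}}f^{q-\kappa}.
\end{equation}

We shall use a Whitney covering of $O_\lambda$. Apply the $5r$-covering lemma to the cylinders $Q^\lambda_{d_\lambda(z)/20}(z)$, $z\in O_\lambda$. This gives a countable family $\mathcal W_\lambda$ of cylinders $Q=Q^\lambda_{r_Q}(z_Q)$, with $r_Q=d_\lambda(z_Q)/4$, such that the $Q^\lambda_{r_Q/5}(z_Q)$ are disjoint. With $Q^*=Q^\lambda_{2r_Q}(z_Q)$, it satisfies
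\begin{equation}\label{whit}
\bigcup_{Q\in\mathcal W_\lambda}Q=O_\lambda,\qquad2r_Q\le d_\lambda\le6r_Q\ \text{ on }Q^*,\qquad\sum_{Q\in\mathcal W_\lambda}\chi_{Q^*}\le C\chi_{O_\lambda}.
\end{equation}

The first two lemmas compare the potentials with the norm of $W$.

\begin{lemma}\label{smooth}
Let $f\in\mathcal F$ with $\|f\|_q\le R$, and let $a\in\D$, $\eps>0$. There is a nonnegative $\Psi\in C_c^\infty(O_a)$ such that
\[
\Phi_a[f]\le\Psi+\eps,\qquad\|\Psi\|_W\le C(R),\qquad|\Psi_t|\le Cf^{q-1}.
\]
If $p=2$, then also $|D^2\Psi|\le Cf^{q-m}$ and $|\nabla\Psi|^2\le Cf^{q-m}\Psi$.
\end{lemma}

\begin{proof}
Fix nonnegative $\theta\in C_c^\infty(B_2)$ and $\vartheta\in C_c^\infty(-2,2)$, equal to $1$ on $B_1$ and on $(-1,1)$. For $Q\in\mathcal W_\lambda$ with centre $(x_Q,t_Q)$, let
\[
\psi_Q(x,t)=r_Q^p\,\theta\Big(\frac{x-x_Q}{r_Q}\Big)\vartheta\Big(\frac{t-t_Q}{\lambda^{1-\kappa}r_Q^p}\Big),\qquad\text{and set}\qquad
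\Psi=6^p\sum_{\lambda\ge a}\ \sum_{Q\in\mathcal W_\lambda,\ r_Q\ge\delta}\lambda^{q-\kappa}\psi_Q .
\]
The sum is finite. By \eqref{whit}, $\Psi\le C\Phi_a[f]$, and $\Phi_a[f]\le\Psi+\eps$ if $\delta$ is small. We have $|\partial_t\psi_Q|\le C\lambda^{\kappa-1}\chi_{Q^*}$, so $|\Psi_t|\le Cf^{q-1}$ by \eqref{whit} and \eqref{geo}. With \eqref{size}, this bounds $\|\Psi\|_s$ and $\|\Psi_t\|_{q'}$.

Since $|(-\Delta)^{p/2}\theta(x)|\le C(1+|x|)^{-N-p}$, for any $g\in L^{s'}$ we have
\[
\int|g|\,|(-\Delta)^{p/2}\psi_Q|\le C\sum_{j\ge0}2^{-jp}|Q^*|\inf_{Q^*}\Mx g\le C\int_{Q^*}\Mx g .
\]
Summing, $\int|g||(-\Delta)^{p/2}\Psi|\le C\int f^{q-\kappa}\Mx g\le CR^{q-\kappa}\|g\|_{s'}$. This gives the bound on $\|\Psi\|_W$.

If $p=2$, then $|D^2\psi_Q|\le C\chi_{Q^*}$, and $|\nabla\psi_Q|^2\le C\psi_Q\chi_{Q^*}$ because $|\nabla\theta|^2\le C\theta$. The last two estimates follow by summation and the Cauchy--Schwarz inequality.
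\end{proof}

\begin{lemma}\label{null}
If $K$ is null, there are $f_n\in\mathcal F$ such that $\|f_n\|_q\le C$ and $\Phi_1[f_n]\ge n^2+1$ on $K$.
\end{lemma}

\begin{proof}
There are functions $\varphi\in\mathcal S(\R^{N+1})$ with $\|\varphi\|_W\le1$ that are as large as we wish on $K$. For such a $\varphi$, let
\[
g=(-\Delta)^{p/2}\varphi,\qquad f=(\Mx\varphi_t)^{\frac1{q-1}}+(\Mx g)^{\frac1{q-\kappa}}.
\]
Both $|g|$ and $|\varphi_t|$ are bounded by a multiple of $(1+|x|)^{-N-p}(1+|t|)^{-2}$, so $f$ tends to $0$ at infinity. Thus $f\in\mathcal F$, and $\|f\|_q\le C$ by the maximal theorem. It is enough to prove
\begin{equation}\label{dom}
|\varphi|\le C(1+\Phi_1[f]).
\end{equation}

Fix $z=(x,t)$, and write $d_\lambda$ for $d_\lambda(z)$. Choose $\theta\in\mathcal S(\R^N)$ with $\hat\theta\in C_c^\infty$ and $\hat\theta=1$ near $0$, and set
\[
\Pi(r,\tau)=\frac12\int_{-1}^1\int_{\R^N}\varphi(x-ry,t-\tau\varsigma)\theta(y)\,dy\,d\varsigma,\qquad P(\lambda,r)=\Pi(r,\lambda^{1-\kappa}r^p).
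\]
Then $P$ is continuous for $\lambda>0$, $r\ge0$, and $P(\lambda,0)=\varphi(z)$. Define $\theta_1\in\mathcal S(\R^N)$ by $\hat\theta_1(\xi)=|\xi|^{-p}\,\xi\cdot\nabla\hat\theta(\xi)$. Then
\begin{align*}
r\partial_r\Pi&=\frac{r^p}2\int_{-1}^1\int_{\R^N}g(x-ry,t-\tau\varsigma)\theta_1(y)\,dy\,d\varsigma,\\
\tau\partial_\tau\Pi&=-\frac\tau2\int_{-1}^1\int_{\R^N}\varsigma\,\varphi_t(x-ry,t-\tau\varsigma)\theta(y)\,dy\,d\varsigma .
\end{align*}
Let $\lambda\in\D$, $\lambda'\in[\lambda,2\lambda]$, and let $r>0$ with $r\ge d_\lambda$. The closure of $Q_r^\lambda(z)$ contains a point $z'$ with $f(z')\le\lambda$. For $\tau=(\lambda')^{1-\kappa}r^p$, the two expressions above are bounded by $Cr^p\Mx g(z')$ and $C\tau\Mx\varphi_t(z')$. Hence
\begin{equation}\label{path}
|r\partial_rP(\lambda',r)|+|\lambda'\partial_\lambda P(\lambda',r)|\le C\lambda^{q-\kappa}r^p .
\end{equation}
Put $\bar d=\max\{d_\lambda,d_{2\lambda}\}$, and integrate \eqref{path} along the polygonal line
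\[
(\lambda,d_\lambda)\to(\lambda,\bar d)\to(2\lambda,\bar d)\to(2\lambda,d_{2\lambda}),
\]
using it with $2\lambda$ in place of $\lambda$ on the last segment. We get
\[
|P(\lambda,d_\lambda)-P(2\lambda,d_{2\lambda})|\le C\lambda^{q-\kappa}\bar d^{\,p}\le C(\varphi_\lambda(z)+\varphi_{2\lambda}(z)).
\]
For large $\lambda$ we have $d_\lambda=0$, so $P(\lambda,d_\lambda)=\varphi(z)$. At the other end, \eqref{path} gives $|P(1,d_1)-P(1,d_1+1)|\le C(1+\varphi_1(z))$, and H\"older's inequality gives $|P(1,d_1+1)|\le C\|\varphi\|_s\le C$. Summing over $\lambda\in\D$ proves \eqref{dom}.
\end{proof}

The next lemma is the only place where absolute continuity is used in the proof of existence.

\begin{lemma}\label{weak}
Let $\nu\in\Mb^+(\R^{N+1})$ be absolutely continuous with respect to $\Cp_{p,1,s,q'}$. Let $\rho_n$ be probability measures with compact support, let $f_n\in\mathcal F$ be bounded in $L^q$, and let $a_n\in\D$ tend to $\infty$. Then
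\[
\lim_{n\to\infty}\int\min\{\Phi_{a_n}[f_n],1\}\,d(\rho_n*\nu)=0 .
\]
\end{lemma}

\begin{proof}
Let $\Psi_n$ be given by Lemma \ref{smooth} with $\eps=1/n$, and set $\Xi_n(z)=\int\Psi_n(z+y)\,d\rho_n(y)$. By Jensen's inequality, it suffices to show that $\int\min\{\Xi_n,1\}d\nu\to0$. Suppose instead that these integrals are at least $c>0$ along a subsequence.

The functions $\Psi_n$ are bounded in the norm of $W$, and $|\{f_n>a_n\}|\to0$, so $\Psi_n\to0$ in $L^1$. Hence $\Xi_n$ is also bounded in $W$ and tends to $0$ in $L^1$. It follows that $(\Xi_n,(-\Delta)^{p/2}\Xi_n,\partial_t\Xi_n)$ tends to $0$ weakly in $L^s\times L^s\times L^{q'}$. By Mazur's lemma there are convex combinations $Z_k\ge0$ of terms of the subsequence with $\|Z_k\|_W\le2^{-k}$. By concavity, $\int\min\{Z_k,1\}d\nu\ge c$.

Let $K$ be a compact subset of the Borel set $E=\{\sum_kZ_k=\infty\}$. For every $R$, some partial sum exceeds $R$ near $K$, and its norm is at most $1$. So $K$ is null, and therefore $\nu(E)=0$. Thus $Z_k\to0$ $\nu$-a.e., and dominated convergence gives a contradiction.
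\end{proof}

Finally we identify the null sets that lie in a hyperplane.

\begin{proposition}\label{trace}
Let $\ell=q+1-\kappa$. For a compact set $E\subset\R^N$, the set $E\times\{0\}$ is null if and only if $\Cp_{\G_{p/\ell},\ell'}(E)=0$.
\end{proposition}

\begin{proof}
Let $H^{p,s}$ be the Bessel potential space on $\R^N$, and let $W$ be the space of $\varphi\in L^s(\R;H^{p,s})$ with $\varphi_t\in L^{q'}(\R^{N+1})$. We use three classical results.

First, by the trace theorem of Lions \cite[Section 1.8.2]{Tr}, the map $\varphi\mapsto\varphi(\cdot,0)$ is bounded from $W$ onto the real interpolation space $(H^{p,s},L^{q'})_{\theta,r}$, where
\[
\theta=\frac{1/s}{1/s+1/q}=\frac{q-\kappa}\ell,\qquad\frac1r=\frac{1-\theta}s+\frac\theta{q'}=\frac1{\ell'} .
\]
Second, this space is the Besov space $B^{(1-\theta)p}_{r,r}=B^{p/\ell}_{\ell',\ell'}$, see \cite[Section 2.4.2]{Tr}. Third, $\Cp_{\G_{p/\ell},\ell'}(E)=0$ if and only if there are $\psi\in\mathcal S(\R^N)$ of arbitrarily small norm in $B^{p/\ell}_{\ell',\ell'}$ with $\psi\ge1$ on $E$, see \cite[Proposition 4.4.4]{AH}. The ``only if'' part follows at once.

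Conversely, take such a $\psi$, and by the open mapping theorem choose $\varphi\in W$ of small norm with $\varphi(\cdot,0)=2\psi$. After mollification in $x$ we have $\varphi\in L^s(\R;C_b(\R^N))$ and $\varphi_t\in L^{q'}(\R;C_b(\R^N))$. So $\varphi$ is bounded and continuous, and we can keep $\varphi>1$ on $E\times\{0\}$. Mollify in $t$ as well; neither operation increases the norm. Now multiply by a cut-off function of $x/R$, and then by a cut-off function of $t/R'$. For $R$ large and then $R'$ large, this changes $\varphi$ arbitrarily little in $W$, because the term containing the derivative of the second cut-off is $O(R'^{\,-1/q})$ in $L^{q'}$. We obtain a function in $C_c^\infty(\R^{N+1})$ of small norm that exceeds $1$ near $E\times\{0\}$.
\end{proof}

\section{Doubly nonlinear equation}\label{DN}

\subsection{Distribution solutions}

Let $T_k(y)=\max\{-k,\min\{y,k\}\}$. When all the $T_k(v)$ belong to $L^p(0,T;W_0^{1,p}(\Omega))$, the gradient of $v$ is defined as usual by $\nabla v=\nabla T_k(v)$ on $\{|v|<k\}$. Let $\mathcal B$ be the set of nondecreasing, Lipschitz, piecewise $C^1$ functions $\beta:\R\to[-1,1]$ with $\beta(0)=0$.

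\begin{definition}\label{sol}
Let $u\in L^q(\Omega_T)\cap L^\infty(0,T;L^1(\Omega))$ and $v=|u|^{m-1}u$. We call $u$ a \emph{distribution solution} of \eqref{P} if $T_k(v)\in L^p(0,T;W_0^{1,p}(\Omega))$ for all $k>0$, the field $A=|\nabla v|^{p-2}\nabla v$ is integrable, and
\begin{equation}\label{dist}
\int_{\Omega_T}\big(-u\varphi_t+A\cdot\nabla\varphi+|u|^{q-1}u\varphi\big)=\int_{\Omega_T}\varphi\,d\mu+\int_\Omega\varphi(0)\,d\sigma
\end{equation}
for all $\varphi\in C_c^1(\Omega\times[0,T))$. It is \emph{admissible} if, with $D=\Omega_T$, there is $\nu\in\Mb^+(D)$ such that
\begin{equation}\label{cac}
\int_D\beta'(v)|A|^{p'}\eta\le\int_D\big(|u||\eta_t|+|A||\nabla\eta|\big)+\int_D\eta\,d\nu
\end{equation}
for all $\beta\in\mathcal B$ and all Lipschitz $\eta\ge0$ with compact support in $D$.
\end{definition}

\begin{remark}\label{stable}
Note that $|A|^{p'}=|\nabla v|^p$. Weak solutions with regular data satisfy \eqref{cac}, see \eqref{en} below. By Fatou's lemma, \eqref{cac} passes to the limit if $u_n\to u$ and $A_n\to A$ in $L^1$, $v_n\to v$ a.e., and the masses of the $\nu_n$ stay bounded. So solutions obtained as limits of approximations are admissible. We show in Section \ref{PL} that renormalized solutions also satisfy \eqref{cac}.
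\end{remark}

We fix once and for all $\gamma$ and $\alpha>0$ with
\begin{equation}\label{gam}
\max\Big\{1,\kappa,\frac{Nq}{N+p}\Big\}<\gamma<q,\qquad(1+\alpha)\kappa=\gamma .
\end{equation}

\subsection{Necessary conditions}

In this subsection $D\subset\R^{N+1}$ is any open set, and we assume:
\begin{description}
\item[(H)] $u\in L^q(D)$, $A\in(L^1(D))^N$, $v$ is measurable with $|v|\le1+|u|^m$, and \eqref{cac} holds for some $\nu\in\Mb^+(D)$.
\end{description}
The following estimate will serve for both necessity and sufficiency.

\begin{lemma}\label{flux}
Assume {\rm(H)}. Let $f\in\mathcal F$, $a\in\D$, $L>0$, $\Phi=\Phi_a[f]$ and $\xi=\Phi/(L+\Phi)$. Let $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$. Then for $0<\eps\le1/6$,
\[
\int_D\zeta\big(|u||\xi_t|+|A||\nabla\xi|\big)\le2\eps\int_D\zeta\xi\,d\nu+\int_D\xi\big(|u||\zeta_t|+|A||\nabla\zeta|\big)+\frac{C_\eps}L\int_D(f^q+|u|^q).
\]
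\end{lemma}

\begin{proof}
All sums run over $\lambda\in\D$, $\lambda\ge a$. Let $w=L/(L+\Phi)^2$. Then $w\le1/L$, $w\Phi\le\xi$, $\nabla\xi=w\nabla\Phi$ and $\xi_t=w\Phi_t$. By \eqref{der}, \eqref{geo} and Young's inequality,
\begin{equation}\label{time}
\int_Dw|u|\sum_\lambda|\partial_t\varphi_\lambda|\le\frac CL\int_D|u|f^{q-1}\le\frac CL\int_D(f^q+|u|^q).
\end{equation}
It remains to estimate the finite quantity
\[
X=\int_D\zeta w|A|\sum_\lambda|\nabla\varphi_\lambda| .
\]

Define $\beta_\lambda\in\mathcal B$ by $\beta_\lambda(y)=\sign(y)\big(1-(1+\lambda^{-m}|y|)^{-\alpha}\big)$. Since $\lambda\ge1$ and $|v|\le1+|u|^m$,
\[
\beta_\lambda'(v)^{1-p}=C\lambda^\kappa(1+\lambda^{-m}|v|)^{(1+\alpha)(p-1)}\le C\lambda^\kappa(1+\lambda^{-\gamma}|u|^\gamma).
\]
So \eqref{der} and Young's inequality give
\[
|A||\nabla\varphi_\lambda|\le\eps\beta_\lambda'(v)|A|^{p'}\varphi_\lambda+C_\eps(\lambda^q+\lambda^{q-\gamma}|u|^\gamma)\chi_{O_\lambda}.
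\]
Put $\eta_\lambda=\zeta w\varphi_\lambda$. Multiplying by $\zeta w$, summing, and using \eqref{geo} and $\gamma<q$, we obtain
\begin{equation}\label{X}
X\le\eps\sum_\lambda\int_D\beta_\lambda'(v)|A|^{p'}\eta_\lambda+\frac{C_\eps}L\int_D(f^q+|u|^q).
\end{equation}
Since $\Phi|\nabla w|\le2w|\nabla\Phi|$, we have
\[
\sum_\lambda\eta_\lambda\le\zeta\xi,\qquad\sum_\lambda|\nabla\eta_\lambda|\le3\zeta w\sum_\lambda|\nabla\varphi_\lambda|+\xi|\nabla\zeta|,
\]
and the second inequality also holds with $\partial_t$ in place of $\nabla$. Apply \eqref{cac} to each pair $(\beta_\lambda,\eta_\lambda)$ and add. With \eqref{time}, the sum in \eqref{X} is at most
\[
3X+\int_D\zeta\xi\,d\nu+\int_D\xi\big(|u||\zeta_t|+|A||\nabla\zeta|\big)+\frac CL\int_D(f^q+|u|^q).
\]
As $3\eps\le1/2$, the term $3\eps X$ is absorbed by the left side of \eqref{X}, and the lemma follows.
\end{proof}

\begin{proposition}\label{nec}
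Assume {\rm(H)}, and suppose that $u_t-\dv A+|u|^{q-1}u=\varpi$ in $\mathcal D'(D)$ for some $\varpi\in\Mb(D)$. Then $\varpi$ is absolutely continuous with respect to $\Cp_{p,1,s,q'}$.
\end{proposition}

\begin{proof}
Let $K\subset D$ be null. Take $f_n$ from Lemma \ref{null}, and put $\xi_n=\Phi_1[f_n]/(n+\Phi_1[f_n])$. Then $0\le\xi_n\le1$ and $\xi_n\to1$ on $K$. By \eqref{size}, $\xi_n\to0$ in $L^s$.

Let $D'$ be open with $K\subset D'\subset D$, and let $\zeta\in C_c^\infty(D')$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $K$. The Lipschitz function $\zeta\xi_n$ is a valid test function, by mollification. Lemma \ref{flux} with $L=n$ gives
\[
\Big|\int_D\zeta\xi_n\,d\varpi\Big|\le2\eps\nu(D)+\int_D\xi_n\big(2|u||\zeta_t|+2|A||\nabla\zeta|+|u|^q\big)+\frac{C_\eps}n\int_D(f_n^q+|u|^q).
\]
Letting $n\to\infty$ and then $\eps\to0$, we find that $\int_D\zeta\xi_n\,d\varpi\to0$. Hence $|\varpi(K)|\le|\varpi|(D'\setminus K)$, and shrinking $D'$ gives $\varpi(K)=0$. Every compact subset of $K$ is null too, so $|\varpi|(K)=0$.
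\end{proof}

\subsection{A priori estimates}

Let $\phi\in C^1(\R)$ be odd, with $\phi'>0$ and $\phi(y)=y^m$ for $y\ge1/2$. For $F\in C_c^\infty(\Omega_T)$ and $u_0\in C_c^\infty(\Omega)$, the problem
\begin{equation}\label{reg}
u_t-\Delta_p\phi(u)+|u|^{q-1}u=F\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0,
\end{equation}
has a weak solution $u\in L^p(0,T;W_0^{1,p}(\Omega))\cap C([0,T];L^2(\Omega))\cap L^\infty(\Omega_T)$. Indeed, truncate the nonlinearities at a height $R>\|u_0\|_\infty+T\|F\|_\infty$. The equation becomes $u_t-\dv(b(u)|\nabla u|^{p-2}\nabla u)+c(u)=F$, with $b,1/b,c$ continuous and bounded. This is solved by the theory of monotone operators \cite[Chapter 2]{Li} and Schauder's theorem, and the maximum principle gives $|u|<R$.

In this subsection $u$ is such a solution, extended by zero to $\R^{N+1}$, and
\[
v=\phi(u),\qquad A=|\nabla v|^{p-2}\nabla v,\qquad\nu=|F|+|u_0|\otimes\dz,\qquad M\ge\nu(\R^{N+1}).
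\]
Let $\beta\in\mathcal B$ and $H(y)=\int_0^y\beta(\phi(y'))dy'$, so that $0\le H(y)\le|y|$. Let $\eta\ge0$ be bounded and Lipschitz on $\R^{N+1}$. As $\beta(v)$ vanishes on the lateral boundary, $\beta(v)\eta$ is a test function in \eqref{reg}. For all $\tau\in[0,T]$ it gives
\begin{multline}\label{en}
\int_{\R^N}H(u(\tau))\eta(\tau)\,dx+\int_{\{t<\tau\}}\big(\beta'(v)|\nabla v|^p+|\beta(v)||u|^q\big)\eta\\
\le\int\big(H(u)|\eta_t|+|\beta(v)||A||\nabla\eta|\big)+\int\eta\,d\nu .
\end{multline}
In particular (H) holds with $D=\R^{N+1}$. Taking $\eta=1$ and $\beta=T_k/k$, and also letting $k\to0$, we get
\begin{equation}\label{basic}
\int|\nabla T_k(v)|^p\le kM,\qquad\sup_\tau\|u(\tau)\|_{L^1(\Omega)}\le M,\qquad\int|u|^q\le M .
\end{equation}

\begin{lemma}\label{DG}
Let $\lambda\ge1$, $Q=Q_r^\lambda(z)$ and $Q^*=Q_{2r}^\lambda(z)$, with any $z\in\R^{N+1}$ and $r>0$. Then
\[
|Q\cap\{|u|>\lambda\}|\le C|Q|\Big(\frac1{|Q^*|}\int_{Q^*}\Big(\frac{|u|}\lambda\Big)^\gamma+\frac{\nu(Q^*)}{\lambda r^N}\Big)^{1+\frac pN}.
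\]
\end{lemma}

\begin{proof}
We use only \eqref{en} without the absorption term, and the relation $|v|=|u|^m$ for $|u|\ge1/2$. Both are preserved when $u,v,\nu$ are divided by $\lambda,\lambda^m,\lambda r^N$ and $Q$ is mapped onto $Q_1^1(0)$. So we may assume $\lambda=r=1$. Let $Y=\int_{Q^*}|u|^\gamma+\nu(Q^*)$.

Take $\zeta\in C_c^\infty(Q^*)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q$. Use \eqref{en} with $\eta=\zeta^p$ and
\[
\beta(y)=\sign(y)\big(1-(1+(|y|-2^{-m})_+)^{-\alpha}\big).
\]
Where $|u|\le1/2$, both $\beta(v)$ and $H(u)$ vanish. Where $|u|>1/2$, we have $H(u)+\beta'(v)^{1-p}\le C|u|^\gamma$. By Young's inequality,
\[
H(u)|\eta_t|+|\beta(v)||A||\nabla\eta|\le\tfrac12\beta'(v)|\nabla v|^p\zeta^p+C|u|^\gamma\chi_{Q^*}.
\]
Using \eqref{en} first with $\tau$ equal to the final time, and then with any $\tau$, we obtain
\[
\sup_\tau\int_{\R^N}H(u(\tau))\zeta^p(\tau)\,dx+\int\beta'(v)|\nabla v|^p\zeta^p\le CY .
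\]
Let $b=(3/4)^m$ and $w=\min\{(|v|-b)_+,1-b\}$. Then $w^p\le CH(u)\le C|u|^\gamma$ and $|\nabla w|^p\le C\beta'(v)|\nabla v|^p$. The Gagliardo--Nirenberg inequality yields
\[
\int(w\zeta)^{p(1+\frac pN)}\le C\Big(\sup_\tau\int_{\R^N}(w\zeta)^p(\tau)\,dx\Big)^{\frac pN}\int|\nabla(w\zeta)|^p\le CY^{1+\frac pN}.
\]
Since $w\zeta=1-b$ on $Q\cap\{|u|>1\}$, the lemma follows.
\end{proof}

We now come to the estimate that takes the place of the pointwise bounds of \cite{BN}. By \eqref{gam}, the exponent $\delta_0=\gamma(1+p/N)-q$ is positive.

\begin{proposition}\label{tail}
Let $\Lambda,L\ge1$, $a\in\D$ and $f=\Lambda(\Mx|u|^\gamma)^{1/\gamma}$. Then $f\in\mathcal F$, $\|f\|_q^q\le C\Lambda^qM$, and
\begin{equation}\label{tl}
\int_{\{|u|>a\}}|u|^q\le CM\Big(\Lambda^{-\delta_0}+\frac{\Lambda^q}L\Big)+CL\int\min\{\Phi_a[f],1\}\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
The function $u$ is bounded and has compact support, so $f\in\mathcal F$. The bound on $\|f\|_q$ follows from \eqref{basic} and $\gamma<q$. Write $\Phi=\Phi_a[f]$ and $\Gamma=\{\Phi\le L\}$.

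\textbf{Step 1. One cylinder.} Let $Q\in\mathcal W_\lambda$ and $r=r_Q$. The cylinder $Q^\lambda_{5r}(z_Q)$ contains a point where $f\le\lambda$. Hence the average of $(|u|/\lambda)^\gamma$ over $Q^*$ is at most $C\Lambda^{-\gamma}$.

If $\nu(Q^*)\le\Lambda^{-\gamma}\lambda r^N$, Lemma \ref{DG} gives $|Q\cap\{|u|>\lambda\}|\le C\Lambda^{-q-\delta_0}|Q|$. Otherwise, by Chebyshev's inequality,
\[
|Q\cap\{|u|>\lambda\}|\le C\Lambda^{-\gamma}\lambda^{1-\kappa}r^{N+p}\le C\lambda^{-\kappa}r^p\nu(Q^*).
\]
In both cases, by \eqref{whit},
\begin{equation}\label{one}
\lambda^q|Q\cap\{|u|>\lambda\}|\le C\Lambda^{-q-\delta_0}\lambda^q|Q|+C\int_{Q^*}\varphi_\lambda\,d\nu .
\end{equation}

\textbf{Step 2. The set where the potential is small.} Let $\mathcal W'_\lambda$ be the family of those $Q\in\mathcal W_\lambda$ that meet $\Gamma$. We claim that
\begin{equation}\label{claim}
\sum_{\lambda\ge a}\sum_{Q\in\mathcal W'_\lambda}\varphi_\lambda\chi_{Q^*}\le C\min\{\Phi,L\}.
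\end{equation}
Fix a point $z$ where the left side is not zero. Let $\lambda$ be the largest level such that $z\in Q^*$ for some $Q\in\mathcal W'_\lambda$, and pick $z'\in Q\cap\Gamma$. By \eqref{whit}, the left side at $z$ is at most $C\sum_{a\le\lambda'\le\lambda}\varphi_{\lambda'}(z)\le C\Phi(z)$. For $\lambda'\le\lambda$ we have
\[
\dist_{\lambda'}(z,z')^p\le\max\{1,(\lambda'/\lambda)^{\kappa-1}\}(3r_Q)^p .
\]
The triangle inequality for $\dist_{\lambda'}$ then gives
\[
\varphi_{\lambda'}(z)\le2^p\varphi_{\lambda'}(z')+C(\lambda'/\lambda)^{q-\max\{1,\kappa\}}\lambda^{q-\kappa}r_Q^p .
\]
Also $\lambda^{q-\kappa}r_Q^p\le\varphi_\lambda(z')$. Since $q>\max\{1,\kappa\}$, summation shows that $\sum_{a\le\lambda'\le\lambda}\varphi_{\lambda'}(z)\le C\Phi(z')\le CL$. This proves \eqref{claim}.

We have $f\ge|u|$ a.e., so $\mathcal W'_\lambda$ covers $\Gamma\cap\{|u|>\lambda\}$ up to a set of measure zero. Moreover $\sum_\lambda\sum_{Q\in\mathcal W_\lambda}\lambda^q|Q|\le C\|f\|_q^q\le C\Lambda^qM$. Summing \eqref{one} and using \eqref{claim}, we obtain
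\begin{equation}\label{low}
\int_{\Gamma\cap\{|u|>a\}}|u|^q\le2^q\sum_{\lambda\ge a}\lambda^q|\Gamma\cap\{|u|>\lambda\}|\le CM\Lambda^{-\delta_0}+C\int\min\{\Phi,L\}\,d\nu .
\end{equation}

\textbf{Step 3. The set where the potential is large.} Let $\xi=\Phi/(L+\Phi)$. In \eqref{en} take $\eta=\xi$, $\tau=T$ and $\beta=T_k/k$, and let $k\to0$. This gives
\[
\int|u|^q\xi\le\int\big(|u||\xi_t|+|A||\nabla\xi|\big)+\int\xi\,d\nu .
\]
Apply Lemma \ref{flux} with $D=\R^{N+1}$, $\eps=1/6$, and $\zeta=1$ near the support of $\Phi$. Since $\xi\ge1/2$ outside $\Gamma$ and $\xi\le\min\{\Phi,1\}$, we get
\[
\int_{\R^{N+1}\setminus\Gamma}|u|^q\le C\int\min\{\Phi,1\}\,d\nu+\frac{C\Lambda^qM}L .
\]
Together with \eqref{low}, this is \eqref{tl}.
\end{proof}

\begin{corollary}\label{equi}
Let $\bar\nu\in\Mb^+(\R^{N+1})$ be absolutely continuous with respect to $\Cp_{p,1,s,q'}$. Let $u_n$ solve problems of the form \eqref{reg}, with functions $\phi_n$ and data $F_n,u_{0,n}$. Suppose that
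\[
|F_n|+|u_{0,n}|\otimes\dz\le\bar\rho_n*\bar\nu
\]
for some compactly supported probability measures $\bar\rho_n$. Then $\{|u_n|^q\}$ is equi-integrable.
\end{corollary}

\begin{proof}
Otherwise there are $c>0$ and indices $n_k$ with $\int_{\{|u_{n_k}|>2^k\}}|u_{n_k}|^q\ge c$. Apply \eqref{tl} to $u_{n_k}$, with $a=2^k$ and $M=\bar\nu(\R^{N+1})$. Choose first $\Lambda$ and then $L$, independently of $k$, so that the first term on the right is less than $c/2$. The second term tends to $0$ by Lemma \ref{weak}. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pf}

Statements \textbf{ii} and \textbf{iii} are equivalent by Proposition \ref{trace}.

\begin{proof}[Proof that {\rm\textbf{i}} implies {\rm\textbf{ii}}]
Let $D=\Omega\times(-T,T)$, and extend $u,v,A,\nu$ by zero for $t\le0$. By \eqref{dist}, the equation of Proposition \ref{nec} holds with $\varpi=\mu+\sigma\otimes\dz$.

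To check (H), let $\eta\ge0$ be Lipschitz with compact support in $D$, and use \eqref{cac} in $\Omega_T$ with the function $\eta\min\{(jt-1)_+,1\}$. The additional term on the right is $j\int_{1/j}^{2/j}\int_\Omega|u|\eta$. Since $u\in L^\infty(0,T;L^1(\Omega))$, a subsequence of the measures $j|u|\chi_{\{1/j<t<2/j\}}$ converges weakly to some $\nu_0\in\Mb^+(D)$. So \eqref{cac} holds in $D$ with $\nu+\nu_0$. Proposition \ref{nec} applies, and $|\varpi|=|\mu|+|\sigma|\otimes\dz$.
\end{proof}

\begin{proof}[Proof that {\rm\textbf{ii}} implies {\rm\textbf{i}}]
\textbf{Step 1. Approximation.} Restrict $\mu$ and $\sigma$ to exhausting sequences of compact sets, and mollify. We obtain $\mu_n\in C_c^\infty(\Omega_T)$ and $\sigma_n\in C_c^\infty(\Omega)$ that converge to $\mu$ and $\sigma$ narrowly, that is, against bounded continuous functions. They satisfy
\begin{equation}\label{mol}
|\mu_n|\le\rho_n*|\mu|,\qquad|\sigma_n|\le\rho_n'*|\sigma|,
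\end{equation}
where $\rho_n$ and $\rho_n'$ are mollifiers in $\R^{N+1}$ and $\R^N$. Choose $\phi_n$ as in \eqref{reg}, with $\phi_n(y)=y^m$ for $y\ge1/(2n)$. Let $u_n$ solve \eqref{reg} with $\phi_n,\mu_n,\sigma_n$, and put $v_n=\phi_n(u_n)$, $A_n=|\nabla v_n|^{p-2}\nabla v_n$.

The bounds \eqref{basic} hold with $M=|\mu|(\Omega_T)+|\sigma|(\Omega)$. Corollary \ref{equi} applies with
\[
\bar\nu=2(|\mu|+|\sigma|\otimes\dz),\qquad\bar\rho_n=\tfrac12(\rho_n+\rho_n'\otimes\dz).
\]
So $\{|u_n|^q\}$ is equi-integrable. For $y,k\ge1$, \eqref{basic} gives
\[
|\{|\nabla v_n|>y\}|\le Mk^{-q/m}+Mky^{-p}.
\]
With $k=y^{pm/(q+m)}$, the right side is $2My^{-pq/(q+m)}$. Now $q>\kappa$ means that $pq/(q+m)>p-1$. Hence $\{A_n\}$ is bounded in $L^r(\Omega_T)$ for some $r>1$.

\textbf{Step 2. Convergence of the solutions.} Fix an integer $k\ge2$. Let $S=S_k\in C^2(\R)$ be odd, with $S'>0$ on $\{1/k<|y|<k\}$ and $S'=0$ elsewhere. For $n\ge k$, the functions $w_n=S(u_n)$ are bounded in $L^\infty(\Omega_T)\cap L^p(0,T;W_0^{1,p}(\Omega))$ and satisfy
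\begin{equation}\label{wn}
\partial_tw_n-\dv(S'(u_n)A_n)=S'(u_n)(\mu_n-|u_n|^{q-1}u_n)-S''(u_n)A_n\cdot\nabla u_n .
\end{equation}
By \eqref{basic}, $S'(u_n)A_n$ is bounded in $L^{p'}$ and the right side is bounded in $L^1$. The Aubin--Simon lemma \cite[Corollary 4]{Si} shows that $\{w_n\}$ is relatively compact in $L^1(\Omega_T)$.

Along a diagonal subsequence, $S_k(u_n)$ converges a.e.\ for every $k$. Any two distinct points of $[-\infty,\infty]$ are separated by some $S_k$, so $u_n$ converges a.e.\ to a function $u$, which is finite a.e.\ by Fatou's lemma. By Step 1 and Vitali's theorem, $u_n\to u$ in $L^q(\Omega_T)$. Also $u\in L^\infty(0,T;L^1(\Omega))$, $v_n\to v=|u|^{m-1}u$ a.e., and the truncations of $v_n$ converge weakly to those of $v$ in $L^p(0,T;W_0^{1,p}(\Omega))$.

\textbf{Step 3. Convergence of the gradients.} We adapt the argument of \cite{BDGO}. Keep $k$ fixed; constants may now depend on $k$ and $M$. Let $Z_n=\nabla T_{k^m}(v_n)$, which is bounded in $L^p$, and let $\mathbf a(Z)=|Z|^{p-2}Z$. Since $S'$ vanishes on the intervals where $S$ is constant, there are continuous functions $b_1,b_2\ge0$ on the compact interval $S(\R)$ such that $b_1(S(y))=S'(y)$ and $b_2(S(y))=m^{-1}|y|^{1-m}S'(y)$. Thus
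\[
S'(u_n)A_n=b_1(w_n)\mathbf a(Z_n),\qquad\nabla w_n=b_2(w_n)Z_n .
\]
Subtract equations \eqref{wn} for two indices $n,j$, and test with $T_\delta(w_n-w_j)$. We get
\[
\int_{\{|w_n-w_j|<\delta\}}\big(b_1(w_n)\mathbf a(Z_n)-b_1(w_j)\mathbf a(Z_j)\big)\cdot\big(b_2(w_n)Z_n-b_2(w_j)Z_j\big)\le C\delta .
\]
Replacing $b_i(w_j)$ by $b_i(w_n)$ produces an error of at most $C\omega(\delta)$, where $\omega$ is a common modulus of continuity of $b_1,b_2$. So the nonnegative functions
\[
e_{n,j}=b_1(w_n)b_2(w_n)\big(\mathbf a(Z_n)-\mathbf a(Z_j)\big)\cdot(Z_n-Z_j)
\]
satisfy $\int_{\{|w_n-w_j|<\delta\}}e_{n,j}\le C(\delta+\omega(\delta))$. As $\{w_n\}$ converges in measure, $e_{n,j}\to0$ in measure when $n,j\to\infty$.

On $\{1/k<|u|<k\}$, the factor $b_1(w_n)b_2(w_n)$ has a positive limit a.e. The strict monotonicity of $\mathbf a$ and the $L^p$ bound then show that $\{Z_n\}$ is Cauchy in measure on this set. Its limit must be the weak limit $\nabla v$. Since $k$ is arbitrary, $\nabla v_n\to\nabla v$ in measure on $\{u\ne0\}$. On $\{u=0\}$ we have $\nabla v=0$ a.e., and $\nabla v_n\to0$ in measure there, because $\int_{\{|v_n|<\eps\}}|\nabla v_n|^p\le M\eps$ for every $\eps>0$.

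\textbf{Step 4. Conclusion.} By Steps 1 and 3, $A_n\to A=|\nabla v|^{p-2}\nabla v$ in $L^1(\Omega_T)$. Passing to the limit in \eqref{reg} gives \eqref{dist}. Passing to the limit in \eqref{en}, by Fatou's lemma and \eqref{mol}, gives \eqref{cac} with $\nu=|\mu|$. Thus $u$ is an admissible solution.
\end{proof}

\section{Porous medium equation}\label{PM}

Here $p=2$, so that $\kappa=m$ and $s'=q/m$. As in \cite{BN}, a \emph{very weak solution} of \eqref{P} is a function $u\in L^q(\Omega_T)$ such that
\begin{equation}\label{vw}
\int_{\Omega_T}\big(-u\varphi_t-|u|^{m-1}u\,\Delta\varphi+|u|^{q-1}u\varphi\big)=\int_{\Omega_T}\varphi\,d\mu+\int_\Omega\varphi(0)\,d\sigma
\end{equation}
for all $\varphi\in C_c^{2,1}(\Omega\times[0,T))$.

\begin{proof}[Proof of Theorem \ref{pme}]
If the conditions hold, Theorem \ref{main} gives an admissible solution $u$. Both $v$ and $\nabla v=A$ are integrable, so $v\in L^1(0,T;W_0^{1,1}(\Omega))$. An integration by parts turns \eqref{dist} into \eqref{vw}.

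The converse is \cite[Theorem 1.1]{BN} combined with Proposition \ref{trace}. We include a short proof, valid for all $m>0$. Let $K\subset\Omega\times(-T,T)$ be null. Take $f_n$ from Lemma \ref{null}, and $\Psi_n$ from Lemma \ref{smooth} with $a=\eps=1$. Set $\xi_n=\Psi_n/(n+\Psi_n)$. Then $0\le\xi_n\le1$, $\xi_n\to1$ on $K$, and
\[
\xi_n\le\frac{\Psi_n}n,\qquad|\partial_t\xi_n|\le\frac Cnf_n^{q-1},\qquad|\Delta\xi_n|\le\frac Cnf_n^{q-m},\qquad|\nabla\xi_n|^2\le\frac Cnf_n^{q-m}\xi_n .
\]
So $\xi_n,\nabla\xi_n,\Delta\xi_n\to0$ in $L^s$, and $\partial_t\xi_n\to0$ in $L^{q'}$. For $\zeta\in C_c^\infty(\Omega\times(-T,T))$, take $\varphi=\zeta\xi_n$ in \eqref{vw}. H\"older's inequality and dominated convergence give $\int\zeta\xi_n\,d(\mu+\sigma\otimes\dz)\to0$. As at the end of the proof of Proposition \ref{nec}, $(|\mu|+|\sigma|\otimes\dz)(K)=0$. We conclude by Proposition \ref{trace}.
\end{proof}

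\section{$p$-Laplace evolution equation}\label{PL}

\subsection{Renormalized solutions}

Let $N\ge2$, $m=1$, $p>\frac{2N+1}{N+1}$ and $\sigma\in L^1(\Omega)$. We recall the notion introduced by Petitta \cite{Pe}, in the form used in \cite{BN}. Write $\mu=\mu_0+\mu_s^+-\mu_s^-$, where $\mu_0$ vanishes on the sets of zero parabolic $p$-capacity and $\mu_s^\pm\ge0$ are concentrated on such a set.

\begin{definition}\label{ren}
A function $u\in L^q(\Omega_T)$ is a \emph{renormalized solution} of \eqref{P} if there is a decomposition
\[
\mu_0=f_0-\dv g+h_t,\qquad f_0\in L^1(\Omega_T),\quad g\in(L^{p'}(\Omega_T))^N,\quad h\in L^p(0,T;W_0^{1,p}(\Omega)),
\]
with the following properties, where $U=u-h$ and $A=|\nabla u|^{p-2}\nabla u$.
\begin{description}
\item[i.] $U\in L^\infty(0,T;L^1(\Omega))\cap L^r(0,T;W_0^{1,r}(\Omega))$ for $1\le r<p-\frac N{N+1}$, and $T_k(U)\in L^p(0,T;W_0^{1,p}(\Omega))$ for all $k>0$.
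\item[ii.] For all $S\in W^{2,\infty}(\R)$ with $S(0)=0$ and $S'$ compactly supported, $S(U)$ is a weak solution, with initial value $S(\sigma)$, of
\begin{equation}\label{S}
S(U)_t-\dv\big(S'(U)(A-g)\big)=S'(U)(f_0-|u|^{q-1}u)-S''(U)(A-g)\cdot\nabla U .
\end{equation}
\item[iii.] For all $\psi\in C(\overline{\Omega_T})$, $\ \displaystyle\lim_{k\to\infty}\frac1k\int_{\{k\le\pm U<2k\}}\psi\,A\cdot\nabla U=\int_{\Omega_T}\psi\,d\mu_s^\pm$.
\end{description}
\end{definition}

Renormalized solutions without the absorption term are defined in the same way. The next statement is the stability theorem of \cite{BN3}, applied to the approximations of $\mu^+$ and $\mu^-$ given in \cite{BN}; see \cite[Theorem 3.5 and Proposition 3.6]{BN}.

\begin{proposition}\label{stab}
Let $\mu\in\Mb(\Omega_T)$. There are mollifiers $\rho_n$ and functions $\mu_n\in C_c^\infty(\Omega_T)$, converging narrowly to $\mu$ and satisfying $|\mu_n|\le\rho_n*|\mu|$, with the following property. Let $F_n$ and $\sigma_n$ be bounded functions with $F_n\to F$ in $L^1(\Omega_T)$ and $\sigma_n\to\sigma$ in $L^1(\Omega)$. Then the weak solutions of
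\[
\partial_tu_n-\Delta_pu_n=\mu_n-F_n\ \text{ in }\Omega_T,\qquad u_n=0\ \text{ on }\partial\Omega\times(0,T),\qquad u_n(0)=\sigma_n,
\]
have a subsequence converging a.e.\ to a renormalized solution of the same problem with data $\mu-F$ and $\sigma$.
\end{proposition}

The definition involves $U$ rather than $u$, and $h$ need not belong to $L^q$. So we must check that Proposition \ref{nec} can be applied.

\begin{lemma}\label{renadm}
Let $u$ be a renormalized solution of \eqref{P}. Then {\rm(H)} holds with $D=\Omega_T$ and $v=u$, and $u_t-\dv A+|u|^{q-1}u=\mu$ in $\mathcal D'(\Omega_T)$.
\end{lemma}

\begin{proof}
Constants may depend here on the solution and the data. By \textbf{i}, $A$ is integrable. Young's inequality gives $|\nabla u|^p\le pA\cdot\nabla U+|\nabla h|^p$. Hence, by \textbf{iii}, for large $k$
\begin{equation}\label{lay}
\int_{\{k\le|U|<2k\}}\big(|\nabla U|^p+|A-g||\nabla U|\big)\le Ck .
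\end{equation}
In \eqref{S}, take $S'=1$ on $[-k,k]$, $S'=0$ outside $[-2k,2k]$, and $S'$ affine in between. By \eqref{lay}, $S''(U)g\cdot\nabla U\to0$ in $L^1$ as $k\to\infty$. Using \textbf{iii} and adding the identity $h_t-\dv g=\mu_0-f_0$, we obtain the equation in $\mathcal D'(\Omega_T)$.

It remains to prove \eqref{cac}. The function $E(k)=\int_{\{|U|<k\}}|A-g||\nabla U|$ is nondecreasing, and $E(2k)-E(k)\le Ck$. So there is a sequence of values $k\to\infty$ at which $E'(k)$ exists and is at most $C$. For such a $k$, take $S'=1$ on $[-k,k]$, $S'=0$ outside $[-k-\delta,k+\delta]$, and $S'$ affine in between. The $L^1$ norm of the right side of \eqref{S} has an upper limit, as $\delta\to0$, that is bounded independently of $k$. Let $\delta\to0$ and add $h_t-\dv g=\mu_0-f_0$ again. The functions
\[
w_k=T_k(U)+h,\qquad G_k=A\chi_{\{|U|\le k\}}+g\chi_{\{|U|>k\}}
\]
then satisfy $\partial_tw_k-\dv G_k=\varpi_k$, where the $\varpi_k$ are measures with $|\varpi_k|(\Omega_T)\le C$.

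We have $\nabla w_k\in L^p$ and $G_k\in L^{p'}$. Let $\beta$ and $\eta$ be as in \eqref{cac}. Mollify the last equation in $(x,t)$, test it with $\eta$ times $\beta$ of the mollified function, and pass to the limit. This gives
\[
\int_{\Omega_T}\beta'(w_k)\,G_k\cdot\nabla w_k\,\eta\le\int_{\Omega_T}\big(|w_k||\eta_t|+|G_k||\nabla\eta|\big)+\int_{\Omega_T}\eta\,d|\varpi_k| .
\]
The left side equals
\[
\int_{\{|U|\le k\}}\beta'(u)|\nabla u|^p\eta+\int_{\{|U|>k\}}\beta'(w_k)\,g\cdot\nabla h\,\eta,
\]
and the second integral tends to $0$ as $k\to\infty$. Moreover $w_k\to u$ and $G_k\to A$ in $L^1$. So \eqref{cac} holds, with $\nu$ a weak limit point of the $|\varpi_k|$.
\end{proof}

\subsection{Proof of Theorem \ref{plap}}

The condition is necessary by Lemma \ref{renadm} and Proposition \ref{nec}.

Conversely, assume that it holds. Sets of zero Bessel capacity have zero Lebesgue measure, so $\sigma\in L^1(\Omega)$ satisfies the condition in Theorem \ref{main}. Carry out the construction of Section \ref{pf} with $\phi_n(y)=y$ and with the functions $\mu_n$ of Proposition \ref{stab}, which satisfy \eqref{mol}. Here $\sigma_n\to\sigma$ in $L^1(\Omega)$. By Step 2 of that construction, $F_n=|u_n|^{q-1}u_n$ converges in $L^1(\Omega_T)$ to $|u|^{q-1}u$ along a subsequence. Proposition \ref{stab} shows that $u$ is a renormalized solution of \eqref{P}.\qed

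\subsection{The stationary problem}

\begin{proof}[Proof of Corollary \ref{ell}]
Sufficiency is \cite[Theorem 1.1]{BNV}. Let $v$ be a renormalized solution in the sense of \cite{DMOP}. Then $v\in L^{\tilde q}(\Omega)$, the field $A=|\nabla v|^{p-2}\nabla v$ is integrable, and the equation holds in $\mathcal D'(\Omega)$. By \cite[Theorem 2.33]{DMOP}, one may use the test functions $\beta(T_k(v))\eta$, with $\beta\in\mathcal B$ and $\eta\ge0$ Lipschitz and compactly supported. Letting $k\to\infty$ gives
\[
\int_\Omega\beta'(v)|\nabla v|^p\eta\,dx\le\int_\Omega|A||\nabla\eta|\,dx+\int_\Omega\eta\,d|\omega| .
\]
Choose $m=1/(p-1)$ and $q=\tilde q/(p-1)>1$. Then $\kappa=1$ and $s=q'=\tilde q/(\tilde q+1-p)$. The time-independent function $u=|v|^{p-2}v$ satisfies the assumptions of Proposition \ref{nec} in $D=\Omega\times(0,3)$, with $\varpi=\omega\otimes dt$.

Let $E\subset\Omega$ be compact with $\Cp_{\G_p,s}(E)=0$. There are $\psi\in\mathcal S(\R^N)$ of arbitrarily small norm in $H^{p,s}$ with $\psi\ge1$ near $E$. Multiplying them by a fixed cut-off function of $t$, we see that $E\times[1,2]$ is null. Hence $|\omega|(E)=|\varpi|(E\times[1,2])=0$.
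\end{proof}

\end{document}
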